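# A COMPLETE CHARACTERIZATION OF PETHŐ'S LOUDSPEAKER

Claude

*Autonomous unpublished manuscript*

For $r\in\mathbb C$ let $\gamma_r:\mathbb Z[\mathrm i]\to\mathbb Z[\mathrm i]$, $\gamma_r(z)=-\lfloor rz\rfloor$, be the *Gaussian shift radix system* with parameter $r$. The set $\mathcal G_1^{(0)}$ of parameters for which every orbit ends in $0$ is called *Pethő's Loudspeaker*. Weitzer conjectured that it equals an explicit polygon $\mathcal G_C$ with infinitely many vertices. He proved one inclusion and verified the other by computer for $|r|\le 2047/2048$.

This paper proves the conjecture. The region left open contains infinitely many thin pikes accumulating at the critical point $1$. They are settled together by comparing an orbit with the mirror image of its own past.

## 0. Conventions

- Floor and ceiling of a complex number are taken in both coordinates.
- $c^+:=\max(c,0)$.
- The *norm* of $(X,Y)\in\mathbb R^2$ is $|X|+|Y|$.
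- A prime marks the value of a quantity after one step of the map under consideration.

## 1. Introduction

Shift radix systems were introduced by Akiyama *et al.* [1] as a common framework for $\beta$-expansions and canonical number systems (see [4] for a survey). The central problem of the theory is to describe the parameters with the *finiteness property*, for which all orbits reach zero. Weitzer's algorithms [6] do this on compact sets of contractive parameters, and show that the answer $\mathcal D_2^{(0)}$ in dimension two is disconnected and has holes. Such computations cannot reach a *critical point*, near which infinitely many different cycles matter.

Brunotte, Kirschenhofer, and Thuswaldner [3] defined the Gaussian analogue and its parameter set $\mathcal G_1^{(0)}$, which is symmetric about the real axis. Weitzer [7] proposed an exact description of this set. To state it, write a parameter with $\operatorname{Re}r<1$ and $\operatorname{Im}r\ge0$ as

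$$r=1-\frac{1-\mathrm i m}{D}.\tag{1.1}$$

This change of coordinates preserves straight lines. In the coordinates $(m,D)$ let

$$\begin{aligned}
P_1(n)&=\left(\tfrac n2,\tfrac{n^2-2}2\right), & P_6(n)&=(n+1,n^2+n+1),\\
P_2(n)&=(n-1,n^2-n-1), & P_7(n)&=(n+1,n^2+n+2),\\
P_3(n)&=(n-1,n^2-n), & P_8(n)&=(n,n^2+2),\\
P_4(n)&=(n,n^2), & P_9(n)&=(n,n^2+3),\\
P_5(n)&=(n,n^2+1), & P_{10}(n)&=\left(\tfrac{n+1}2,\tfrac{n^2+n+6}2\right).
\end{aligned}$$

The set $\mathcal G_C$ is symmetric about the real axis. Its upper half is bounded by a polygonal chain which starts with $1,0,\mathrm i,\frac{1+\mathrm i}2$, passes through seven irregular pikes listed in [7, Section 2], and continues for $n=8,9,\dots$ with the *$n$-th pike*

$$\overline{P_1}-\overline{P_2}-\overline{P_3}\cdots P_4\cdots\overline{P_5}-P_6\cdots P_7\cdots\overline{P_8}-\overline{P_9}-\overline{P_{10}}\cdots$$

Overlined vertices and solid edges belong to $\mathcal G_C$, and the others do not. The strongest previous result known to us is the following.

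**Theorem 1.1** (Weitzer [7, Theorem 3.1]). *$\mathcal G_1^{(0)}\subseteq\mathcal G_C$, and every $r\in\mathcal G_C$ with $|r|\le2047/2048$ belongs to $\mathcal G_1^{(0)}$.*

We prove the conjecture of [7, Section 2].

**Theorem 1.2.** $\mathcal G_1^{(0)}=\mathcal G_C$.

In particular, the formulas for the circumference and the area of the Loudspeaker, derived in [7] from the conjecture, hold unconditionally. Theorem 1.1, whose second part is computer assisted, is used in the proof. No further machine computation is needed.

Near $r=1$ an orbit of $\gamma_r$, taken with alternating signs, turns slowly along a convex polygon. For discretized rotations this picture is due to Reeve-Black and Vivaldi [5], and reflection symmetry is used there and by Akiyama and Pethő [2] to construct cycles. The map $\gamma_r$ is not reversible. We use the reflection instead to exclude cycles, by showing that an orbit falls inside the mirror image of its past (Section 3).

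The comparison is easiest inside the circle $|r-\frac12|=\frac12$, on which contraction balances the worst possible rounding (Section 4). The tip of every regular pike lies outside this circle and needs a finer argument (Section 5).

## 2. Preliminary Results

The first lemma is elementary and is included for completeness.

**Lemma 2.1.** *If $r=a+b\mathrm i$ with $a,b\ge0$ and $a+b<1$, then $r\in\mathcal G_1^{(0)}$.*

**Proof.** We have $\gamma_r(u+v\mathrm i)=\lceil bv-au\rceil+\mathrm i\lceil-bu-av\rceil$. Let $R\ge1$ be the largest absolute value of a coordinate on a nontrivial cycle. All coordinates on the cycle are at least $1-R$. Hence all second coordinates are at most $R-1$, and then so are all first coordinates. This is a contradiction. □

For $m\ge1$ put

$$n:=\left\lfloor\tfrac{D+1}m\right\rfloor,\qquad M:=2n,\qquad\mu:=m-n,\qquad\lambda:=D-nm-1.$$

**Lemma 2.2.** *For Theorem 1.2 it suffices to exclude nontrivial cycles when $m\ge1$, $n\ge31$, and one of the following holds.*

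*(W) $D>m\lfloor2m\rfloor+2$.*

*(P) $m\ge n/2$, and $(\lambda,\mu)$ satisfies one of*

$$-2\le\lambda\le-1,\ \mu\le-1;\qquad-1<\lambda<0,\ \mu<0;\qquad0\le\lambda<1,\ \mu<1;\qquad1\le\lambda\le2,\ \mu\le0.$$

**Proof.** By symmetry assume $\operatorname{Im}r\ge0$. Lemma 2.1 covers $m<1$.

The part of $\mathcal G_C$ with $m\ge1$ and $D<31m-1$ lies in the convex hull of $(m,D)=(1,30)$ and the vertices from $\frac{1+\mathrm i}2$ to $P_1(31)$. At each of these points

$$\frac1{1-|r|^2}=\frac{D^2}{2D-m^2-1}<1000,$$

so Theorem 1.1 applies.

Now let $r\in\mathcal G_C$ with $n\ge31$. If $\lambda>2$, then $2m<n+1$, which gives (W). If $2m<n$, then (W) follows from $D\ge nm-1$. Otherwise $r$ lies in the $n$-th pike, which gives (P). In all cases $|r|<1$, so every orbit ends in a cycle. □

From now on $r$ is as in Lemma 2.2. Put

$$\alpha:=m^2+1-D=m\mu-\lambda,\qquad\beta:=mD-n(m^2+1)=m\lambda+\mu.$$

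In case (W) we have $\alpha<0$. In case (P) we have $\alpha<m$ and $|\beta|\le3m$.

For $(X,Y)\in(\mathbb Z+\frac12)^2$ define integers $x,y$ by $X=2x\pm\frac12$ and $Y=2y\pm\frac12$. Let

$$p:=\frac{mx-y}D,\qquad q:=\frac{my+x}D.$$

The *column* of $(X,Y)$ is $I:=\lfloor p\rfloor$, except that $I:=p-1$ if $p\in\mathbb Z$ and $Y=2y+\frac12$. Its *row* is $J:=\lfloor q\rfloor$, except that $J:=q-1$ if $q\in\mathbb Z$ and $X=2x-\frac12$. Define

$$F(X,Y):=(X-V,\,Y+U),\qquad U:=2I+1,\quad V:=2J+1.\tag{2.1}$$

Then $x'=x-J$ if $X=2x+\frac12$, and $x'=x-J-1$ otherwise. Likewise $y'=y+I$ if $Y=2y-\frac12$, and $y'=y+I+1$ otherwise.

Two facts follow directly from the definitions.

- If $(z_t)$ is an orbit of $\gamma_r$, then $X_t+\mathrm iY_t=(-1)^t(2z_t-\frac{1+\mathrm i}2)$ is an orbit of $F$. To see this, use $\gamma_r(z)=-z+\lceil(1-r)z\rceil$.
- $F$ commutes with the rotation $(X,Y)\mapsto(-Y,X)$, which sends $(I,J)$ to $(-J-1,I)$.

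Below, a *cycle* is a rotated copy of a periodic orbit of $F$ that comes from a nontrivial cycle of $\gamma_r$. On a cycle $(x,y)\ne(0,0)$.

**Lemma 2.3.**

*(i) If $I'\ge1$ and $J\ge0$, then $I\ge I'$ and $J'\ge0$.*

*(ii) If $I'\ge1$ and $J<0\le J'$, then $I\ge0$.*

*(iii) In case (P), if $I\ge1$ and $0\le J\le\max(I,14)$, then $J'\ge J$.*

**Proof.** (i) If $I<0$, then $p'\le p+(1-p)/D<1$, which is impossible. So $I\ge0$ and $p'\le p$. The inequality $I<I'$ would force $p'=p=I+1$. Then $Y=2y+\frac12$, so $y'>y$ and $p'<p$, a contradiction.

Thus $I\ge1$ and $q'\ge q+(m+x'-x)/D$. This is positive if $J\ge1$ or $x'=x$. In the remaining case $X=2x-\frac12$ and $J=0$, so $q'\ge q>0$.

(ii) If $I<0$, then $0\le q'\le q+(1-q)/D$. Hence $J=-1$ and $p'\le p+(m+1-p)/D<1$.

(iii) We have $D(q'-q)\ge mI-J-1>0$. □

**Lemma 2.4.** *On a cycle, $p+\mathrm iq$ changes by less than $2$ in each step. If $\alpha\ge0$, then $I\le2n-16$.*

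**Proof.** Put $z^\circ=\frac{1+\mathrm i}{2(1+r)}$, so that $|z^\circ|<0.4$. Then $|z'-z^\circ|\le|r||z-z^\circ|+1/\sqrt2$. Since $1-|r|\ge(D-\alpha)/(2D^2)$ and $\alpha<D/n$, a cycle satisfies

$$|p+\mathrm iq|\le\sqrt{m^2+1}\left(\frac{\sqrt2D}{D-\alpha}+\frac{0.4}D\right).$$

For $\alpha\ge0$ this is less than $2n-15$. The change in one step is at most

$$\frac{\sqrt{m^2+1}}D\left(|p+\mathrm iq|+\sqrt2\right)\le\sqrt2\,\frac{D+\alpha}{D-\alpha}+0.1<2.\qquad\square$$

**Definition 2.5.** *A* crossing *is a step of $F$ together with one of the hypotheses in the following table, which also defines its four attributes. The step need not change its row or column. A* gain *is a crossing with positive overshoot.*

| hypothesis | index | cross level | overshoot | position |
|---|---|---|---|---|
| $J<j$ | $j$ | $I$ | $Y'-jM$ | $X'$ |
| $I\ge i$ | $-i$ | $J$ | $iM-X'$ | $Y'$ |
| $J\ge j$ | $-j$ | $-I-1$ | $jM-Y'$ | $-X'$ |
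| $I<i$ | $i$ | $-J-1$ | $X'-iM$ | $-Y'$ |

The last three lines are rotated copies of the first. Consider a crossing with index $j$, cross level $C$, and overshoot $\omega$. Rotate it into the first form and put

$$e:=y+C-jn,\qquad f:=mx-y-CD\ge0,\qquad\xi:=x-Cn-j.$$

**Lemma 2.6.** *We have $\omega=2e+1\pm\frac12$, with the minus sign if $f=0$, and*

$$(m^2+1)e+f\le\alpha C+\beta j,\tag{2.2}$$

$$\xi+me\le\mu C+\lambda j,\qquad f=m\xi+\mu j-\lambda C-e.\tag{2.3}$$

*If two crossings have opposite indices and their cross levels add up to $\sigma\ge0$, then their overshoots satisfy*

$$\omega+\omega^*\le\begin{cases}1&\text{if }\alpha\sigma\le0,\\3+2\lfloor\sigma/m\rfloor&\text{otherwise.}\end{cases}\tag{2.4}$$

**Proof.** The formula for $\omega$ follows from (2.1) and the definition of $I$. Both inequalities restate $my+x\le jD$. For (2.2) use $(m^2+1)y=m(my+x)-(mx-y)$.

Adding two instances of (2.2) gives $(m^2+1)(e+e^*)+f+f^*\le\alpha\sigma$. If $\alpha\sigma\le0$, then either $e+e^*\le-1$, or $e+e^*=f=f^*=0$. If $\alpha\sigma>0$, use $\alpha<m$. □

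By (2.2), a gain with $C=j=0$ has $x=y=0$. It therefore never occurs on a cycle.

## 3. Comparison of an Orbit with its Mirror Image

Suppose that a cycle exists, and let $\Lambda$ be its largest norm. After a rotation, $\Lambda$ is attained at a point with $X,Y>0$. At such points $J\ge0$, so $X$ decreases. Hence $X+Y$ is not constant on the cycle, and some step raises it to $\Lambda$.

This step starts at a point with $I>J$. That point has $I\ge0$. Otherwise $J\le-2$ and $Y>Y'>0$, which gives $x\le-D$ and $X'<0$.

Going backwards with Lemma 2.3, we can choose the origin of time and $T\ge0$ such that

$$J_{-1}<0\le I_{-1},\qquad J_0\ge0,\qquad I_t\ge1,\ J_t\ge0\quad(0\le t<T),\qquad X_T+Y_T=\Lambda.$$

We increase $T$ as long as $I_T=J_T\ge1$. By maximality of $\Lambda$ we then have

$$I_h\ge\max(J_h,1)\text{ for all }0\le h\le t\quad\Longrightarrow\quad t<T.\tag{3.1}$$

The *mirror path* is $(X_s^*,Y_s^*):=(X_{-s},-Y_{-s})$ for $s\ge0$. Put

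$$I_s^*:=I_{-s-1},\qquad J_s^*:=-1-J_{-s-1}.$$

Its $s$-th step is then $(-2J_s^*-1,\,2I_s^*+1)$, of the same form as (2.1). Steps of the two paths give the following pairs of crossings with opposite indices.

- Let $J_t<j\le J_s^*$. The indices are $j,-j$, the cross levels are $I_t,I_s^*$, and the positions are $X_{t+1},X_s^*$. The overshoots are $u=Y_{t+1}-jM$ and $u^*=jM-Y_s^*$.
- Let $I_s^*<i\le I_t$. The indices are $-i,i$ and the cross levels are $J_t,J_s^*$. The overshoots are $v=iM-X_{t+1}$ and $v^*=X_s^*-iM$.

Start with $(t,s)=(0,0)$ and record

$$A:=Y_s^*-Y_t,\qquad B:=X_s^*-X_t.$$

Initially $A=A_0:=-2Y_0$ and $B=0$. While $t<T$, make one of two moves.

- If $J_s^*>J_t$, make a *wait*, which increases only $t$. Then $B$ grows by $V_t$, and $A$ becomes $-(u+u^*)$, taken for $j=J_t+1$.
- Otherwise make a *joint move*, which increases both $t$ and $s$. Then $A$ changes by $2(I_s^*-I_t)$ and $B$ by $2(J_t-J_s^*)$.

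A joint move with $I_s^*<I_t$ is a *setback*. A joint move contains $(I_s^*-I_t)^+$ *column slips* and $J_t-J_s^*$ *row slips*. Each slip adds $2$ to $A+B$.

The number $B$ is nonnegative and never decreases, and $A+B$ is always odd. Since the mirror path has norm at most $\Lambda$, the final values satisfy

$$A_f+B_f\le-1.\tag{3.2}$$

The rest of the proof contradicts (3.2).

**Lemma 3.1.** *At every move $J_s^*\ge0$ and $I_s^*\ge-1$. At a setback,*

$$B=0,\qquad I_t=I_s^*+1,\qquad I_{t+1}<I_t,\qquad J_t\le1,$$

*and $J_t=0$ if $\alpha\le0$.*

**Proof.** We use induction over the moves. At a setback take $i=I_s^*+1$. Then $B+2J_t+1=v+v^*$, and the cross levels add up to at most $2J_t$. So (2.4) gives the claims about $B$ and $J_t$.

Let $(x,y)$ and $(x^*,y^*)$ belong to $(X_t,Y_t)$ and $(X_{s+1}^*,Y_{s+1}^*)$. Then $x-x^*\le2$ and $m(y+y^*)\ge x^*-x$. If $I_t\ge I_s^*+2$, then $m(x-x^*)\ge D+y+y^*$, which is impossible.

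If $I_{t+1}\ge i$, the steps $t+1$ and $s$ form a pair with overshoot sum $V_t+V_{t+1}\ge2\sigma+2$. This contradicts (2.4).

Thus a joint move has $I_s^*\ge1$, unless it is a setback with $I_t=1$, which is the last move. Lemmas 2.3(i) and 2.4 now give $J_{s+1}^*\ge0$ and $I_{s+1}^*\ge-1$. □

In particular, a setback lowers $A$ by exactly $2$, and no setback follows a wait.

In case (P), Lemmas 2.3 and 2.4 show that $J_t$ is nondecreasing as long as $J_t\le I_t$, and also up to any time $t\le T$ with $J_t\le12$. Let $t_j$ be the first $t\ge0$ with $J_t\ge j$, and put

$$u_j:=Y_{t_j}-jM.$$

Suppose the move at time $t_j$ is joint. We call row $j$ *tight* if $J_s^*\ge j$ at this move. The steps $t_j-1$ and $s$ then form a pair with

$$u_j+u_j^*=-A.\tag{3.3}$$

Each row that is not tight accounts for a row slip of its own. If the last wait has $J_t=j-1$ and $t+1<T$, then row $j$ is tight.

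## 4. Parameters Inside the Circle

We first treat $\alpha<0$, which means $|r-\frac12|<\frac12$. By (2.4), a wait leaves $A\ge-1$ and $B\ge1$, and $A+B$ cannot decrease at later joint moves. So (3.2) implies that **there is no wait**.

By (2.2), step $-1$ is not a gain for the index $0$. Hence $A_0\ge1$, and **there is a setback**.

**Proposition 4.1.** *In case (W) there is no cycle.*

**Proof.** From $D\ge31m-1$ and $D>2m^2-m+2$ we get $D\ge1.9(m^2+1)$. Put $i=I_{-1}$ and $w=-y_{-1}$. Then

$$x_{-1}\le mw,\qquad mx_{-1}+w\ge iD,\qquad A_0\ge4(w-i)-3.$$

Thus $w\ge1.9i$. If $i=1$, then (W) even gives $w\ge3$. It follows that $A_0\ge2i+1$ for every $i\ge0$.

There are at most $I_0$ setbacks, so $I_0\le i$ contradicts (3.2). Otherwise the first move is a setback, $I_0=i+1$, and $x_0\le x_{-1}+1$. Then $(m^2+1)w+m\ge(i+1)D$, which gives $A_0\ge2i+3$. This contradicts (3.2) as well. □

From now on we assume (P). The next lemma holds for either sign of $\alpha$, and it is where the exact outline of the pike enters.

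**Lemma 4.2.** *No cycle with $\Lambda\le M+8$ contains a point with $I=1$.*

**Proof.** If $I=J=0$, then $x\ge1$, so the step does not increase the norm. By rotation the same holds whenever $I,J\in\{-1,0\}$.

Any other point of norm at most $M+8$ has, after a rotation, $J=1$, $y\ge n$, and $|x|\le4$. Such a point has norm at least $M$. Near $(0,M)$ use the coordinates $X$ and $Z=Y-M$, and put

$$a=\lfloor\lambda+1\rfloor+\lceil\lambda+1\rceil\in\{-2,\dots,6\},\qquad b=\lfloor\mu\rfloor+\lceil\mu\rceil.$$

Condition (P) says that $b\le-2$ for $a\le0$, $b\le-1$ for $a=1$, $b\le1$ for $a\in\{2,3\}$, and $b\le0$ for $a\ge4$. The definition of $F$ gives the following rules.

- $X$ drops by $3$ if $Z\ge\frac32$, or if $|Z|=\frac12$ and $X>a$. Otherwise it drops by $1$.
- $Z$ changes by $\pm1$. It rises if $x\ge3$ and falls if $x\le0$. For $x=1$ it rises iff $Z<b$. For $x=2$ it rises unless both $Z>0$ and $b\le-2$, in which case we allow either direction.

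An orbit arrives on a line $X+Z=\ell$ and leaves on a line $-X+Z=\ell'$, which it follows to the next corner. For $\ell=0$ it never has $J=1$, and $\ell'<0$. For $1\le\ell\le8$, following the rules gives the bounds below. The routes show points $(2X,2Z)$ that attain them.

| $\ell$ | bound for $\ell'$ | extremal route |
|---|---|---|
| 1 | 0 | $(3,-1),(-3,-3)$ |
| 2 | 1 | $(5,-1),(-1,1)$ |
| 2, $(a,b)=(3,1)$ | 3 | $(5,-1),(3,1),(1,3),(-5,1)$ |
| 3, $a\le0$ | 2 | $(7,-1),(1,1),(-5,-1)$ |
| 3, $a\ge1$ | 0 | $(7,-1),(1,1),(-1,-1)$ |
| 4 | 3 | $(9,-1),(3,1),(1,3),(-5,1)$ |
| 5, $a\le5$ | 4 | $(11,-1),(5,1),(-1,3),(-7,1)$ |
| 5, $a=6$ | 6 | $(11,-1),(9,1),(7,3),(1,5),(-5,3),(-11,1)$ |
| 6, $a\le3$ | 3 | $(13,-1),(7,1),(1,3),(-5,1)$ |
| 6, $a\ge4$ | 1 | $(13,-1),(7,1),(5,3),(-1,1)$ |
| 7 | 6 | $(15,-1),(9,1),(7,3),(1,5),(-5,3),(-11,1)$ |
| 8 | 5 | $(17,-1),(11,1),(9,3),(3,5),(-3,3),(-9,1)$ |

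Since $\ell'-\ell$ is odd, the only failures of strict decrease are $2\to3$ and $5\to6$. They are followed by a value at most $0$ and at most $1$, respectively. So the norm eventually falls below $M$, and the orbit never again has $I=1$. □

**Proposition 4.3.** *In case (P) with $\alpha<0$ there is no cycle.*

**Proof.** Let the first setback occur at time $t$, and put $K=I_t$. Before this move $A\ge1$.

Since $v+v^*=1$, one of the two crossings is a gain. By (2.3), either $y_t\le K$ or $y_{s+1}^*\le3K$. In both cases

$$Y_{t+1}\le6K+\tfrac32.\tag{4.1}$$

If $K=1$, then $T=t+1$. Also $v^*\le\frac32$ by (2.2), so $X_T\le M+\frac12$. Hence $\Lambda\le M+8$, and Lemma 4.2 applies.

Let $K\ge2$. Every point satisfies

$$x=\rho\,(p+q/m),\qquad\rho:=n+\frac{\beta}{m^2+1},\qquad|\rho-n|\le0.2.$$

In particular $x_t\ge\rho K$. Put $j=J_{t+1}+1$, so that $j\le3$ by Lemma 2.4. If $j\ge2$, then $my_{t+1}+x_{t+1}\ge D$, and (4.1) gives $K\ge6$. If $j=3$, then $q$ grows by at least $1$ in step $t$, so $K\ge n-1$.

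As long as the column is $K-1$, the coordinate $Y$ varies by at most $M+7$ on the points of row $j-1$. Therefore

$$X_t-X_{t_j+1}\le1+(2j-1)\left(1+\frac{M+7}{2K-1}\right)+(2j+3)<M\left(1-\frac j5\right)-2.$$

The last inequality holds in each of the three cases because $M\ge62$. Consequently

$$x>\rho\,(K-1+j/5)\tag{4.2}$$

for all points with $X\ge X_{t_j+1}$.

A point with $I\le K-2$ and $J\le j+1$ violates (4.2). So the column does stay equal to $K-1$ from time $t+1$ through $t_j$. Thus $t_j<T$, and there is no second setback.

By (3.2) there is now no slip at all, and row $j$ is tight with $A=-1$ and $B=0$. One of its two crossings is a gain of cross level $K-1$. By (2.2), the point at which this step starts has $p\le K-1+j/10$, and it has $q\le j$. This contradicts (4.2). □

## 5. The Tips of the Pikes

It remains to treat case (P) with $\alpha\ge0$. Here either $0\le\lambda,\mu<1$, or $-1<\lambda<0$ and $-1/m<\mu<0$.

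**Lemma 5.1.** *Consider a crossing on the cycle, with index $j$ and cross level $C$.*

*(i) If $C^++|j|\le2n-1$, then $\omega\le\frac72$. If $C^++j^+\le n$ and $|j|\le n-2$, then $\omega\le\frac32$.*

*(ii) Suppose the second condition in (i) holds, $0\le C\le n-2$, and the crossing is a gain. Then $0\le\xi\le\mu C+\lambda j$. Its position is $CM+2\xi+1\pm\frac12$, and lies in the* window

$$CM+\left[\tfrac12,\ 2C+2|j|-\tfrac12\right].$$

*(iii) If two gains as in (ii) have opposite nonzero indices and overshoot sum at least $2$, then $\mu>0$. If $\mu>0$, a gain as in (ii) with negative index has $1\le\xi\le C-1$.*

**Proof.** (i) In the first parameter range, $\alpha C+\beta j\le m(C^++j^+)+\mu j^+$. In the second, $\alpha C+\beta j\le C^++(n+\frac1{30})|j|$. So (2.2) gives $e\le1$ and $e\le0$, respectively.

(ii) Here $e=0$. The step lies in row $j-1$, since otherwise the index $j-1$ would give an overshoot larger than $M$. This gives the formula for the position. By (2.3), $\xi\le\mu C+\lambda j$ and $m\xi\ge\lambda C-\mu j>-m$.

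(iii) If $\mu\le0$, then $\lambda\le0$. A gain with positive index then forces $\lambda=0$ by (ii), and hence $\alpha=0$. This contradicts (2.4). If $\mu>0$ and $j<0$, then $m\xi\ge\mu|j|>0$ and $\xi\le\mu C$. □

Part (i) says that the row and column of a step are determined, up to a small error, by $Y'/M$ and $X'/M$. We use this repeatedly.

A setback in row $1$ has $v+v^*=3$, and its crossing of negative index has cross level $1$. By (iii) this requires $I_t\ge n-1$.

**Proposition 5.2.** *It is impossible that $I_0\ge n-2$.*

**Proof.** Put $k=I_0$. By Lemmas 2.4 and 5.1(i), a step in a row $j\le13$ ends with $Y'\in[jM-\frac32,(j+1)M+\frac72]$. Also

$$I_t\ge k-c\quad\text{as long as}\quad X_1-X_{t+1}<cM-7.\tag{5.1}$$

Inductively, each of these rows contains at most two steps, and $I\ge k-7$ there. Hence $t_{13}<T$, and there is at most one setback.

If there is no wait, put $j_0=0$. Then $-7\le A_0\le1$ and $A_f\ge-9$.

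Otherwise let the last wait have $J_t=j_0-1$. It leaves $B\ge2j_0-1$. By (2.4) and (3.2) we have $j_0\le4$. Lemma 5.1(i) then gives $A\ge-7$, and so $j_0\le3$.

By (3.3), a tight row with $\max(j_0,2)\le j\le13$ satisfies

$$u_j\in W:=\left[-\tfrac72-A_f,\ \tfrac72\right]\subseteq W_0:=\left[-\tfrac52,\tfrac72\right].$$

If $j_0=1$, the same holds for row $1$. If $j_0=0$ and row $1$ is tight, then still $u_1\in W_0$. This needs comment only if the setback is in row $1$, and then $k\ge n-1$ gives $u_1\ge-\frac32$.

At most three rows in $(j_0,13]$ fail to be tight. Indeed, four would give $B_f\ge8$ and $A_f\le-9$. Then $W$ would be empty and all rows $4,\dots,13$ would slip, contradicting $A_f\ge-9$.

*Suppose $k\ge n+6$.* By (5.1), $U\ge M+7$ throughout the rows $j\le10$, each of which contains at most one step. Two consecutive tight rows need $|Y_{t_{j+1}}-Y_{t_j}-M|\le6$, which is therefore impossible. So four of the rows $4,\dots,11$ are not tight, a contradiction.

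*Suppose $k\le n+5$.* For $j_0\le j\le14$ put

$$w_j:=Y_{t_{j_0}+j-j_0}-jM.$$

Then $w_{j_0}\in W_0$. The differences $w_{j+1}-w_j=U-M$ are odd, nonincreasing, and at most $11$.

As long as $|w_j|\le\frac72+44$, the corresponding step has $J\le j+1$. The total decrease of $X$ is then less than $230$. By (5.1), $I\ge k-4$, so the differences are also at least $-11$.

Since $M\ge62$, the sequence cannot move from $W_0$ to $W_0\pm M$ in five such steps. A first run of four values outside $W_0$, with indices at most $13$, would therefore give four rows that are not tight. So there is no such run, and every tight row in $(j_0,13]$ has $u_j=w_j$.

The sequence $(w_j)$ first increases strictly and then decreases strictly. The set $W$ contains $8+A_f$ half-integers. We now count rows.

If $j_0=0$, then $w_0\ge-\frac12$. Among the twelve rows $2,\dots,13$, at most $3$ are tight during the increase and at most $8+A_f$ during the decrease. At most $(-1-A_f)/2$ are not tight. The total is at most $10$.

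If $j_0\ge1$, then $A_f\le-2j_0$. Among the $13-j_0$ rows after $j_0$, at most $2(8+A_f)-1$ are tight and at most $-j_0-A_f/2$ are not. The total is at most $15-4j_0$.

Both counts are contradictory. □

Now let $I_0\le n-3$. Since $X_s^*\le X_0$, Lemma 5.1(i) gives $I_s^*\le n-2$. A setback occurs in row $0$, with $|X_t-I_tM|\le\frac32$. This row contains at most $1+(M+3)/3$ steps before $T$, so there is at most one setback.

**Lemma 5.3.** *There are $K\ge2$, $j_0\in\{0,1\}$, and $\delta\in\{1,3,5\}$ with*

$$X_{t_{j_0}}\in KM+\left[\tfrac12,\ 2K+2j_0-\tfrac12\right],\qquad u_{j_0}\in\left[-\tfrac12,\tfrac32\right],$$

*such that all moves from time $t_{j_0}$ on are joint and contain at most $(\delta-1)/2$ slips. One of the following holds.*

*(a) $j_0=0$, $A_0\in\{-1,-3\}$, and $K=I_{-1}$. Here $\delta=-A_0$ if there is no setback. Otherwise $\delta=2-A_0$, the setback is at time $1$, and $X_0=KM+\frac52$.*

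*(b) $j_0=0$, $A_0=1$, there is a setback, and $\delta=1$.*

*(c) $j_0=1$, $\delta=1$, and $\mu>0$. Both crossings of row $1$ are gains of cross level $K$, and $B\in\{1,2\}$.*

**Proof.** Suppose there is a wait, and let the last one have $J_t=j-1$. By (2.4) and (3.2), $j\le2$. Then $u+u^*\le3$ by Lemma 5.1(i), so $j=1$ and $u+u^*\ge2$. The two positions differ by at most $2$, so the cross levels agree. Lemma 5.1(iii) gives (c).

Suppose there is no wait. Then $A_0\in\{1,-1,-3\}$. If $A_0<0$, step $-1$ is a gain of index $0$, and we put $K=I_{-1}$. If $A_0=1$, there is a setback, and we let $K$ be its column.

Consider a setback in column $i$. If $v>0$, Lemma 5.1(ii) gives $y_t<0$, contrary to $Y_t\ge-\frac12$. So $v^*=\frac32$ and $X_t=iM+\frac32$. The same lemma gives $Y_s^*\le2i-\frac12$, and therefore $t=s\le1$. If $A_0<0$, the window for $X_0$ shows $i=K$, and $t=0$ is excluded by $I_0^*=K$.

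It remains to exclude $K\le1$. A gain with index and cross level $0$ does not occur, so suppose $K=1$. If there is a setback, then $X_T=M+\frac12$ and $Y_T\le\frac{15}2$. If there is none, then $X_0\le M+\frac32$ and $0<Y_0\le\frac32$. Since $I\ge1$ and $y\ge0$ imply $x>n$, we get $T\le1$. In both cases $\Lambda\le M+8$, contrary to Lemma 4.2. □

For the rows considered below all overshoots are at most $\frac32$. A tight row $j>j_0$ has $-3\le A\le-1-B$. Hence:

$$\text{it has }B\le2\text{ and }u_j\in\left[-\tfrac12,\tfrac32\right],\text{ and at least one of its crossings is a gain.}\tag{5.2}$$

If $A=-3$, both are gains. We count row $j_0$ as tight. If $K\le n/2+1$, the bound on $X_{t_{j_0}}$ shows that both paths have columns at most $K$ from time $t_{j_0}$ on.

**Proposition 5.4.** *It is impossible that $K>n/2$.*

**Proof.** Inductively, each row $j\le2$ contains at most three steps, and $I\ge K-1$ through time $t_3$. So $t_3<T$.

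We claim that if rows $j$ and $j+1\le3$ are both tight, then there is a column slip at time $t_{j+1}$.

By (5.2), the values of $U$ in row $j$ add up to $M$ with an error of at most $2$. As $n\le U\le M-5$, the row contains exactly two steps. It follows that $2K\le n+2$, and that the second step has $I=K-1$.

Now $X_{t_{j+1}}\ge KM+\frac12-22$, whereas the windows of cross level at most $K-1$ end at or below $KM-n+\frac{11}2$. So the gain at row $j+1$ belongs to the mirror path and has cross level $K$. This proves the claim.

Applied to rows $j_0$ and $j_0+1$, the claim gives a slip at time $t_{j_0+1}$. This settles $\delta=1$. For $\delta\ge3$ we have $j_0=0$, and rows $2$ and $3$ give a second slip.

Finally let $\delta=5$. If none of the rows $1,2,3$ is tight, there are three slips. Otherwise the first tight one is preceded by a column slip, because $A=-5$ is incompatible with tightness. This slip is different from the two already found. □

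**Proposition 5.5.** *It is impossible that $2\le K\le n/2$.*

**Proof.** *Step 1: case (c) with $K=2$.* By Lemma 5.1(iii), the mirror gain in row $1$ has $\xi=1$. Its position is therefore $2M+\frac52$ or $2M+\frac72$. The mirror path continues with steps of length $3$ in $X$.

Consider the first time with $I_t=1$, which precedes $T$. Since there is no slip, $B=v+v^*$ for the column threshold $i=2$. The bound $v^*\le\frac32$ and the possible mirror positions give $v^*\le\frac12$. Lemma 5.1(iii) gives $v\le-\frac12$. Thus $B\le0$, a contradiction. We exclude this case from now on.

*Step 2: the first slip.* For $l>j_0$ we have

$$X_{t_{j_0}}-X_{t_l}=(2j_0+1)(t_l-t_{j_0})+2\sum_{j_0<h<l}(t_l-t_h).$$

Using $U\le2K+1$ and $u_h\le\frac32$ gives

$$X_{t_{j_0}}-X_{t_l}\ge\frac{(l^2-j_0^2)M-(2l-1)(\frac32-u_l)}{2K+1}.\tag{5.3}$$

Let $L$ be the last tight row with a gain of cross level $K$ and $L\le K$. Put $L=j_0$ if there is none after $j_0$. By (5.2), $X_{t_L}\ge KM-\frac32$. If $L>j_0$, then (5.3) gives

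$$(L^2-j_0^2)M-2(2L-1)\le(2K+1)(2K+2j_0+1).$$

Since $M\ge\max(62,4K)$, it follows that $L^2\le K+3$. It also follows that $L=j_0$ for $K\le3$, and that $L\le1$ for $K=4$ and $j_0=0$. In all cases $L\le K-2$ and

$$(M+2)\,\frac{2K-2L-2}{2K-1}>2K+2L+5.\tag{5.4}$$

For $K\le16$ this is checked directly with the largest admissible $L$. For $K\ge17$ it follows from $2K\ge6L+9$.

While $I\ge K-1$, row $L$ contains at most $(M+2)/(2K-1)$ steps. So (5.4) gives

$$X_{t_{L+1}}>(K-1)M+2K+2L+\tfrac32.\tag{5.5}$$

By Lemma 5.1(i), the column cannot fall below $K-1$ up to and including time $t_{L+1}$. Hence $t_{L+1}<T$.

The value in (5.5) lies beyond every window of cross level at most $K-1$. By the choice of $L$, row $L+1$ is therefore not tight. This slip settles $\delta=1$.

From now on we are in case (a), with $\delta\ge3$. For $K\ge3$, the same induction with $U\ge2K-1$ and $u_1\ge-2K-\frac52$ shows that $I\ge K-1$ through time $t_2$, and that

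$$X_{t_2}\ge KM+\frac12-\frac{4M+4K+9}{2K-1}>(K-1)M+8.\tag{5.6}$$

*Step 3: $K\ge5$.* Suppose that all steps before $t_{K-1}$ had $I\ge K-1$. Then $X_0-X_{t_{K-1}}\le M+2K+1$. Inserting $u_{K-1}\ge-2K-\frac52$ in (5.3) would give

$$(K^2-4K)M\le8K^2+6K-11,$$

which is false. So the first time $t$ with $I_t=K-2$ has $J_t\le K-2$, and $t_{L+1}<t<T$.

We claim that there is a column slip at time $t$. Otherwise the steps $t-1$ and $s$ form a pair for the threshold $K-1$, with $v+v^*=B\ge2$. Then $B=2$, and both crossings are gains.

Put $j=J_{t-1}$. By Lemma 5.1(iii),

$$y_{t-1}-jn+K-1\le j-1\le K-3.$$

Thus $Y_{t-1}\le jM-\frac72$. It follows that $t-1=t_j$ and that row $j$ is not tight. If $j>L+1$, this gives $B\ge4$. If $j=L+1$, then (5.5) gives $v<0$. Both are contradictions, and the claim follows.

We now have two slips, which settles $\delta=3$. If $\delta=5$ and there is no earlier column slip, then $A=-5$ at rows $1$ and $2$. Neither is tight, so there are three slips in any case.

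*Step 4: $2\le K\le4$.* If there is a setback, it is undone by the next move. Indeed, Lemma 5.3 shows that $(X_3^*,Y_3^*)$ has $x^*=Kn$ and $y^*\ge3K-1>(1+\lambda)K$. So $I_2^*\ge K>I_2$, which is a column slip.

We may therefore assume that $A_0=-3$ and that row $L+1$ supplies the only further slip. Then $A=-3$ at the rows considered below, and a tight row needs a gain on the mirror path. By Lemma 5.1(iii), such a gain has its position in $CM+[\frac52,2C-\frac12]$.

If $K=4$ and $L=1$, row $0$ contains at least seven steps. Then $X_{t_1}\le4M+\frac12$, which together with (5.2) and the definition of $L$ excludes the required mirror gain. Hence $L=0$. For $K=3,4$, inequality (5.6) now excludes a mirror gain in row $2$. So row $2$ supplies a second slip.

If $K=2$, then $X_{t_1}$ lies between $M+35$ and $2M-7$, far from all windows. Thus $u_1\le-\frac12$, and $Y_s^*\le M-\frac72$ at time $t_1$. After one joint move $Y_s^*\le M-\frac12$. The mirror path cannot yet be in row $1$, since that would be a gain. So there is a second row slip at time $t_1+1<T$.

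Each case contradicts Lemma 5.3. □

**Proof of Theorem 1.2.** Propositions 4.1 and 4.3 exclude cycles for $\alpha<0$. Propositions 5.2, 5.4, and 5.5 exclude them for $\alpha\ge0$. The theorem follows from Lemma 2.2 and Theorem 1.1. □

## 6. Further Remarks

Theorem 1.2 shows that the Loudspeaker has no detached components and no holes, even near its critical point. This contrasts with the structure of $\mathcal D_2^{(0)}$ found in [6].

The proof works because every pike ends at or just beyond the circle $\alpha=0$. There, rounding can overcome contraction by only a bounded amount at each crossing, and a bounded number of slips compensates for it. The question from [6] whether $\mathcal D_2^{(0)}$ has infinitely many components or holes is not answered here.
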